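\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\bB}{\mathbf B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\xd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}

\title[The optimal rate for degenerate nonlocal CH equations]
{Degenerate nonlocal Cahn-Hilliard equations:
the optimal rate in the local asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nonlocal Cahn-Hilliard equation, degenerate potential, singular kernel,
convection, nonlocal-to-local convergence, optimal rate, Besov regularity}
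\subjclass[2020]{45K05, 35K55, 35B40, 35B65}

\begin{document}

\begin{abstract}
We determine the rate at which solutions of the convective nonlocal Cahn-Hilliard
equation on the torus converge to their local counterparts in the energy norm. The
convex part of the potential is arbitrary, the kernels may be singular, and only weak
solutions are used. For kernels of range $\ep$ the error is $O(\ep^{3/2})$. The exponent
$3/2$ is optimal for both the double-obstacle and the logarithmic potential. For a general
family of radial kernels, the rate is an explicit functional of the kernel, and it is
optimal for every such family. The upper bound rests on a regularity result: for any
monotone graph $\gamma$, solutions of $-\Delta u+\gamma(u)\ni f\in H^1$ belong to
$B^{5/2}_{2,\infty}$, with a bound independent of $\gamma$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Cahn and Hilliard \cite{CH} described phase separation in a binary mixture by means of
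the free energy
\[
E_{CH}(u)=\int_\Omega\Bigl(\frac12|\nabla u|^2+F(u)\Bigr)\xd x ,
\]
where $F$ is a double-well potential. In this paper $\Omega$ is a flat torus. Starting
from a lattice gas, Giacomin and Lebowitz \cite{GL} were led instead to
\[
E_{NL}(u)=\frac14\int_\Omega\int_\Omega K_\ep(x-y)(u(x)-u(y))^2\xd x\xd y
+\int_\Omega F(u)\xd x .
\]
The $H^{-1}$-gradient flows of these energies are the local and the nonlocal Cahn-Hilliard
equation. If $K_\ep(z)=\rho_\ep(|z|)/|z|^2$ for mollifiers $\rho_\ep$, then $E_{NL}$
converges to $E_{CH}$ by the results of Bourgain, Brezis and Mironescu \cite{BBM} and
Ponce \cite{Po}. The potentials of main physical interest are degenerate, in the sense
that their domain is bounded. They are the logarithmic and the double-obstacle potential,
\begin{align*}
F_{\log}(s)&=\frac\theta2\bigl((1+s)\log(1+s)+(1-s)\log(1-s)\bigr)
+\frac{\theta_c}2(1-s^2),\\
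F_{\rm ob}(s)&=I_{[-1,1]}(s)+\frac{\theta_c}2(1-s^2),
\end{align*}
where $0<\theta<\theta_c$ and $I_{[-1,1]}$ is the indicator function of convex analysis.

Convergence of the nonlocal flow to the local one was first proved in \cite{MRST}, for
regular potentials. Davoli, Ranetbauer, Scarpa and Trussardi \cite{DRST} obtained it for
singular kernels, in the presence of convection, and for every potential whose derivative
is a Lipschitz perturbation of a maximal monotone graph $\gamma$. Later work covers Neumann
conditions \cite{DST1,DST2}, degenerate mobilities \cite{ES} and anisotropic kernels
\cite{AT}. These results rely on compactness and give no rate.

The quantitative theory begins with Abels and Hurm \cite{AH}. Let $\bB_\ep$ be the nonlocal
operator associated with a $W^{1,1}$ kernel of range $\ep$. They showed that
$\|\bB_\ep u+\Delta u\|_{L^2}$ is at most $C\ep\|u\|_{H^3}$ in the whole space and at most
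$C\ep^{1/2}\|u\|_{H^3}$ in bounded domains, and they deduced error estimates with respect
to strong solutions. Hurm, Knopf and Poiatti \cite{HKP} treated the coupling with the
Navier-Stokes equations, also on the torus, using the strict separation of the local
solution from the pure phases. Abels, Hurm and Knopf \cite{AHK} extended the operator
estimates to $L^p$ and to singular anisotropic kernels. For the fractional Laplacian with
nonlocal Neumann conditions, Balzarotti and Fanizza \cite{BF} obtained the rate $1-s$ when
$u\in L^2(0,T;H^3(\Omega))$, and asked whether it is optimal for the solutions.

All of these rates require three spatial derivatives of the local solution. In the setting
of \cite{DRST} such regularity is false: for $F_{\rm ob}$ there are stationary solutions
whose Laplacian has a jump.

Our first contribution (Theorem \ref{th1}) identifies the regularity that survives for an
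arbitrary $\gamma$. Every weak solution of the local equation belongs to
$L^2(0,T;B^{5/2}_{2,\infty}(\Omega))$, and the index $5/2$ is optimal.

Our second and main contribution (Theorem \ref{th2}) is a quantitative form of the
convergence theorem \cite[Theorem 2.2]{DRST}, with no further hypothesis on the potential,
the kernel, the velocity or the local solution. The error is measured in the energy norm
of the continuous dependence estimate in \cite{DRST}. It is bounded by an explicit quantity
$\omega_\ep$, which is a multiple of $\ep^{3/2}$ for kernels of range $\ep$.

The last two results show that this is the right rate, although a Taylor expansion would
predict the order $\ep^2$. By Theorem \ref{th3}, the rate $\omega_\ep$ is attained with the
double-obstacle potential for \emph{every} admissible family of kernels, even without
convection. By Theorem \ref{th4}, the exponent $3/2$ cannot be raised for the logarithmic
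potential either, even if the initial datum is smooth and separated from the pure phases.

The upper bound is proved in three steps: (1) a pointwise bound of $\gamma(u)$ by the
maximal function of $-\Delta u+\gamma(u)$; (2) a weighted $L^1$ estimate for the increments
of $\gamma(u)$, with this maximal function as weight; (3) the usual $H^{-1}$ comparison of
two solutions, as in \cite{DRST,AH}. Step (1) uses the barrier behind Caffarelli's
nondegeneracy lemma \cite{Ca}. Step (2) combines Kato's inequality \cite{Ka}, in the manner
of the $L^1$ theory of Brezis and Strauss \cite{BS}, with Kinnunen's theorem \cite{Ki}. For
the obstacle problem with regular data, it is classical that $\Delta u$ has bounded
variation \cite{BK}, and the resulting exponent $3/2$ is familiar from quadratic finite
elements \cite{BHR}. To our knowledge, the bounds for general $\gamma$ and $H^1$ data are
new.

Section \ref{s:main} fixes the setting and states the four theorems. Theorems \ref{th1}
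and \ref{th2} are proved in Sections \ref{proof1} and \ref{proof2}, and the lower bounds in
Section \ref{proof3}.

\section{Setting and main results}\label{s:main}

\subsection{Hypotheses}
We work under the assumptions of \cite{DRST}, in any dimension $d\ge2$.
\begin{description}
\item[H1] $\Omega=\R^d/(2\pi\mathbb Z)^d$, with fundamental cell $Q=(-\pi,\pi)^d$, and
$T>0$.
\item[H2] $K_\ep(z)=\rho_\ep(|z|)/|z|^2$, where $\rho_\ep\ge0$ is supported in
$[0,\operatorname{diam}\Omega]$. With $M_d:=\int_{S^{d-1}}z_1^2\xd\mathcal H^{d-1}(z)$,
\[
\nu_\ep(\mathrm dr):=\tfrac12M_d\,\rho_\ep(r)r^{d-1}\xd r
\]
is a probability measure on $(0,\infty)$, and $\nu_\ep((\delta,\infty))\to0$ as
$\ep\searrow0$ for all $\delta>0$.
\item[H3] $\gamma=\partial\hat\gamma$ is a maximal monotone graph in $\R\times\R$ with
$0\in\gamma(0)$, and $\Pi:\R\to\R$ is Lipschitz with constant $C_\Pi$. The potential is
$F=\hat\gamma+\hat\Pi\ge0$, where $\hat\Pi'=\Pi$.
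\item[H4] $\beta\in L^2(0,T;L^\infty(\Omega;\R^d))$.
\end{description}
The normalization in \textbf{H2} is that of \cite{AH}. It makes the limit operator equal
to $-\Delta$. We compare the nonlocal problem
\begin{equation}\label{NL}
\partial_tu_\ep-\Delta\mu_\ep+\operatorname{div}(\beta u_\ep)=0,\qquad
\mu_\ep\in\bB_\ep u_\ep+\gamma(u_\ep)+\Pi(u_\ep),\qquad u_\ep(0)=u_{0,\ep},
\end{equation}
with the local problem
\begin{equation}\label{L}
\partial_tu-\Delta\mu+\operatorname{div}(\beta u)=0,\qquad
\mu\in-\Delta u+\gamma(u)+\Pi(u),\qquad u(0)=u_0 .
\end{equation}
Here $\bB_\ep:H^1(\Omega)\to(H^1(\Omega))^*$ is the differential of
\[
E_\ep(v):=\frac14\int_\Omega\int_QK_\ep(z)(v(x+z)-v(x))^2\xd z\xd x .
\]

\subsection{Notation, preliminaries and comments}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the product of $L^2(\Omega)$,
$(v)_\Omega$ for the mean of $v$, and $\hat v(k)$, $k\in\mathbb Z^d$, for its orthonormal
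Fourier coefficients. On elements with null mean we set $\cN:=(-\Delta)^{-1}$ and
$\|v\|_*:=\|\nabla\cN v\|$. The latter is equivalent to the norm of $(H^1(\Omega))^*$.
The letters $c$ and $C$ denote positive constants independent of $\ep$.

Functions on $\Omega$ are identified with periodic functions on $\R^d$. We set
\[
\delta_hg:=g(\cdot+h)-g,\qquad
[g]^2:=\sup_{h\ne0}\frac{\|\delta_hg\|^2}{|h|},\qquad
\cM g(x):=\sup_{r>0}\fint_{B_r(x)}|g| .
\]
Thus $[\,\cdot\,]$ is the seminorm of $B^{1/2}_{2,\infty}(\Omega)$, and $\cM$ is the
Hardy-Littlewood maximal operator.

The rate is expressed through the tail $H_\ep(t):=\int_{(t,\infty)}r\,\nu_\ep(\mathrm dr)$.
We define $\omega_\ep>0$ and $\ell_\ep>0$ by
\begin{equation}\label{omega}
\omega_\ep^2:=\int_0^\infty H_\ep(t)^2\xd t
=\iint rs\min\{r,s\}\,\nu_\ep(\mathrm dr)\nu_\ep(\mathrm ds),
\qquad\ell_\ep:=\omega_\ep^{2/3}.
\end{equation}
Since $\omega_\ep\le\int r^{3/2}\nu_\ep(\mathrm dr)$, \textbf{H2} gives $\omega_\ep\to0$.
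There are two basic examples.
\begin{itemize}
\item \emph{Kernels of range $\ep$}: $\rho_\ep(r)=\ep^{-d}\rho_1(r/\ep)$ with
$\operatorname{supp}\rho_1\subset[0,1]$ and $\ep\le1$. Then $\omega_\ep=\omega_1\ep^{3/2}$.
\item \emph{Truncated fractional kernels}: $K_\ep(z)$ is a multiple of
$|z|^{-d-2s}\one_{\{|z|<1\}}$ with $s=1-\ep$. Then $\omega_\ep$ is comparable to $1-s$.
\end{itemize}

The operator $\bB_\ep$ is the Fourier multiplier with symbol
\[
b_\ep(k):=\int_QK_\ep(z)(1-\cos k\cdot z)\xd z,
\qquad\text{and}\qquad 2E_\ep(v)=\sum_kb_\ep(k)|\hat v(k)|^2 .
\]
We shall use repeatedly that, for $d\ge2$,
\begin{equation}\label{sphere}
\fint_{S^{d-1}}(1-\cos sz_1)\xd\mathcal H^{d-1}(z)\ge c\min\{1,s^2\}\qquad\forall\,s\ge0 .
\end{equation}
Indeed, the left-hand side is continuous and positive for $s>0$, behaves like $s^2/(2d)$
at $0$, and tends to $1$ at infinity.

\begin{lemma}\label{lem:symbol}
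Let $2\ell_\ep\le\pi$. There is $c_d>0$, depending only on $d$, such that for all
$k\in\mathbb Z^d\setminus\{0\}$
\begin{gather}
0\le|k|^2-b_\ep(k)\le|k|^2\int\min\{1,r^2|k|^2\}\,\nu_\ep(\mathrm dr),\label{sym1}\\
b_\ep(k)\ge c_d\min\{|k|^2,\ell_\ep^{-2}\}.\label{sym2}
\end{gather}
\end{lemma}

\begin{proof}
By \textbf{H2},
\begin{equation}\label{sym0}
|k|^2-b_\ep(k)=\int_{\R^d}K_\ep(z)
\Bigl(\tfrac12(k\cdot z)^2-\one_Q(z)(1-\cos k\cdot z)\Bigr)\xd z .
\end{equation}
The bracket lies between $0$ and $\frac12(k\cdot z)^2\min\{1,|k|^2|z|^2\}$. For $z\in Q$
this is Taylor's formula, and for $z\notin Q$ it holds because $|k||z|\ge1$. This proves
\eqref{sym1}.

Since $H_\ep$ is nonincreasing,
$\omega_\ep^2\ge tH_\ep(t)^2\ge t^3\nu_\ep((t,\infty))^2$. Taking $t=2\ell_\ep$ gives
$\nu_\ep((0,2\ell_\ep])\ge\frac12$. By \eqref{sphere},
$b_\ep(k)\ge c\int_{(0,2\ell_\ep]}\min\{|k|^2,r^{-2}\}\,\nu_\ep(\mathrm dr)$, and
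\eqref{sym2} follows.
\end{proof}

Set $\lambda:=4(C_\Pi+1)$. From now on we fix $\omega_*=\omega_*(d,C_\Pi)>0$ so small that
$\omega_\ep\le\omega_*$ implies $2\ell_\ep\le\pi$ and $c_d\ell_\ep^{-2}\ge\lambda$. For such
$\ep$, \eqref{sym2} gives $\lambda\le b_\ep(k)+\lambda^2/(c_d|k|^2)$, as one sees by
distinguishing whether $c_d|k|^2\ge\lambda$ or not. Hence
\begin{equation}\label{interp}
(C_\Pi+1)\|v\|^2\le\tfrac12E_\ep(v)+C\|v\|_*^2
\qquad\text{for }v\in H^1(\Omega),\ (v)_\Omega=0 .
\end{equation}
This is a version of \cite[Lemma 4]{DRST}.

The next lemma is the consistency estimate.

\begin{lemma}\label{lem:cons}
Let $2\ell_\ep\le\pi$. There is $C=C(d)$ such that, for $u\in H^2(\Omega)$ and
$v\in H^1(\Omega)$,
\[
|(-\Delta u-\bB_\ep u,v)|\le C\,\omega_\ep\,[\Delta u]\,E_\ep(v)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $g:=\Delta u$. We average $\|\delta_hg\|^2=2\sum_k(1-\cos k\cdot h)|\hat g(k)|^2$ over
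$|h|=r$. By \eqref{sphere},
\begin{equation}\label{tail}
\sum_k\min\{1,r^2|k|^2\}|\hat g(k)|^2\le Cr[g]^2\qquad\forall\,r>0 .
\end{equation}
By the Cauchy-Schwarz inequality, it suffices to show that
\[
\sum_{k\ne0}a_k|\hat g(k)|^2\le C\omega_\ep^2[g]^2,\qquad\text{where }
a_k:=\frac{(|k|^2-b_\ep(k))^2}{|k|^4\,b_\ep(k)} .
\]
If $|k|>1/\ell_\ep$, then $a_k\le C\ell_\ep^2$ by Lemma \ref{lem:symbol}. By \eqref{tail}
with $r=\ell_\ep$, these frequencies contribute at most
$C\ell_\ep^3[g]^2=C\omega_\ep^2[g]^2$. If $|k|\le1/\ell_\ep$, Lemma \ref{lem:symbol} gives
\begin{align*}
a_k&\le\frac C{|k|^2}\iint\min\{1,r^2|k|^2\}\min\{1,s^2|k|^2\}\,
\nu_\ep(\mathrm dr)\nu_\ep(\mathrm ds)\\
&\le C\iint\min\{r,s\}^2\min\bigl\{1,\max\{r,s\}^2|k|^2\bigr\}\,
\nu_\ep(\mathrm dr)\nu_\ep(\mathrm ds).
\end{align*}
We conclude by \eqref{tail} and \eqref{omega}, since
$\min\{r,s\}^2\max\{r,s\}=rs\min\{r,s\}$.
\end{proof}

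\subsection{Main results}
We use the weak solutions of \cite{DRST}.

\begin{definition}\label{def}
A solution of \eqref{NL} is a triplet $(u_\ep,\mu_\ep,\xi_\ep)$ with
\begin{gather*}
u_\ep\in H^1(0,T;(H^1(\Omega))^*)\cap L^2(0,T;H^1(\Omega)),\qquad u_\ep(0)=u_{0,\ep},\\
\mu_\ep\in L^2(0,T;H^1(\Omega)),\qquad\xi_\ep\in L^2(0,T;L^2(\Omega)),
\end{gather*}
such that $\xi_\ep\in\gamma(u_\ep)$ a.e., $\mu_\ep=\bB_\ep u_\ep+\xi_\ep+\Pi(u_\ep)$, and
\[
\langle\partial_tu_\ep,\varphi\rangle+(\nabla\mu_\ep,\nabla\varphi)
=(\beta u_\ep,\nabla\varphi)\qquad\forall\,\varphi\in H^1(\Omega),\ \text{a.e. in }(0,T).
\]
A solution $(u,\mu,\xi)$ of \eqref{L} is defined in the same way, with $-\Delta$ in place
of $\bB_\ep$ and with $u\in L^2(0,T;H^2(\Omega))$.
\end{definition}

For $d=2,3$, both problems are solvable by \cite[Theorems 2.1 and 2.2]{DRST}, provided $\ep$
is small and the initial data have finite energy and mean in
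$\operatorname{Int}D(\gamma)$. Our results apply to any solutions, and their proofs use
only Definition \ref{def}.

The first result is the regularity estimate.

\begin{theorem}\label{th1}
Let $\gamma$ be any monotone graph. Let $u\in H^2(\Omega)$ and $\xi\in L^2(\Omega)$ satisfy
$\xi\in\gamma(u)$ a.e., and set $f:=-\Delta u+\xi$. Then
\begin{equation}\label{pointwise}
|\xi|\le C_d\,\cM f\quad\text{a.e. in }\Omega,\qquad C_d:=2^{3d+8}.
\end{equation}
If $f\in H^1(\Omega)$, then, with $C$ depending only on $d$,
\begin{equation}\label{besov}
[\xi]^2+[\Delta u]^2\le C\|f-(f)_\Omega\|\,\|\nabla f\| .
\end{equation}
In particular, every solution of \eqref{L} belongs to
$L^2(0,T;B^{5/2}_{2,\infty}(\Omega))$.
\end{theorem}

Given solutions of \eqref{NL} and \eqref{L} with $(u_{0,\ep})_\Omega=(u_0)_\Omega$, the
difference $u_\ep-u$ has null mean at all times. We define the error $X_\ep\ge0$ by
\[
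X_\ep^2:=\max_{t\in[0,T]}\|u_\ep(t)-u(t)\|_*^2+\int_0^TE_\ep(u_\ep-u)\xd t .
\]

\begin{theorem}\label{th2}
Assume \textbf{H1--H4} and $\omega_\ep\le\omega_*$. Let $(u_\ep,\mu_\ep,\xi_\ep)$ and
$(u,\mu,\xi)$ solve \eqref{NL} and \eqref{L}, with $(u_{0,\ep})_\Omega=(u_0)_\Omega$. Set
\[
\Theta:=\|\nabla(\mu-\Pi(u))\|_{L^2(0,T;L^2(\Omega))},
\]
which is finite by Definition \ref{def}. Then
\begin{equation}\label{rate}
X_\ep+\|u_\ep-u\|_{L^2(0,T;L^2(\Omega))}
\le C\bigl(\|u_{0,\ep}-u_0\|_*+\Theta\,\omega_\ep\bigr),
\end{equation}
where $C$ depends only on $d$, $T$, $C_\Pi$ and $\|\beta\|_{L^2(0,T;L^\infty(\Omega))}$.
In particular, $X_\ep=O(\ep^{3/2})$ for kernels of range $\ep$ when $u_{0,\ep}=u_0$.
\end{theorem}

The constant in \eqref{rate} depends neither on $\gamma$ nor on the kernel. Data with
different masses are covered by Remark \ref{rem:mass}.

We turn to optimality. Let $U$ be the $2\pi$-periodic function defined by
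\begin{equation}\label{U}
U=1\ \text{ on }[-\tfrac\pi2,0],\qquad U(x)=\cos2x\ \text{ on }[0,\tfrac\pi2],\qquad
U(x+\pi)=-U(x).
\end{equation}
For $F=F_{\rm ob}$ with $\theta_c=4$ and for $\beta=0$, the functions
\[
u^1(x):=U(x_1),\qquad u^2(x):=\tfrac12\cos2x_1
\]
are stationary solutions of \eqref{L} with null mean. In both cases $\mu=0$ and
$\xi=4u\one_{\{|u|=1\}}$. Since $U''$ jumps, $u^1\notin H^{5/2}(\Omega)$, so the index in
Theorem \ref{th1} is optimal.

\begin{theorem}\label{th3}
Assume \textbf{H1--H2}, and let $\beta=0$ and $F=F_{\rm ob}$ with $\theta_c=4$. There is
$c=c(d,T)>0$ with the following property. Let $\omega_\ep\le\omega_*$, let $u_\ep^1$ and
$u_\ep^2$ be any solutions of \eqref{NL} with null mean, and let $X_\ep^i$ be the error
between $u^i_\ep$ and $u^i$. Then
\[
\max\{X_\ep^1,X_\ep^2\}\ge c\,\omega_\ep .
\]
If the supports of $\rho_\ep$ shrink to $\{0\}$, then $X_\ep^1\ge c\,\omega_\ep$ for small
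$\ep$.
\end{theorem}

\begin{theorem}\label{th4}
Assume \textbf{H1--H2} with kernels of range $\ep$, and let $F=F_{\log}$. There are a
velocity $\beta$ satisfying \textbf{H4} and a solution of \eqref{L} with
$u_0\in C^\infty(\Omega)$ and $\max|u_0|<1$, both independent of $\ep$, with the following
property. For small $\ep$, every solution of \eqref{NL} with
$(u_{0,\ep})_\Omega=(u_0)_\Omega$ satisfies
\[
X_\ep\ge c\,\ep^{3/2}|\log\ep|^{-7}.
\]
\end{theorem}

\begin{remark}
For truncated fractional kernels, Theorems \ref{th2} and \ref{th3} give the sharp rate
$1-s$ for $X_\ep$ without any $H^3$ assumption. This is a periodic counterpart of the
question raised in \cite{BF}.
\end{remark}

\begin{remark}
The lower bounds concern the full energy error $X_\ep$. We do not know whether, for every
$\gamma$, the weaker quantity $\max_t\|u_\ep-u\|_*$ alone converges faster than
$\omega_\ep$. We also do not claim that the power of the logarithm in Theorem \ref{th4} is
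optimal.
\end{remark}

\section{Proof of Theorem \ref{th1}}\label{proof1}

We use two classical facts. First, let $w\in H^2(\Omega)$. Then $\Delta w=0$ a.e. on each
level set of $w$, and Kato's inequalities \cite{Ka}
\[
\Delta w^+\ge\one_{\{w>0\}}\Delta w,\qquad\Delta|w|\ge\operatorname{sgn}(w)\Delta w
\]
hold against nonnegative test functions in $H^1(\Omega)$, with $\operatorname{sgn}0=0$.
Second, $|f|\le\cM f$ a.e., and
\begin{equation}\label{HL}
\|\cM f\|\le C\|f\|,\qquad\|\nabla\cM f\|\le C\|\nabla f\| .
\end{equation}
The first bound is the Hardy-Littlewood theorem. The second is Kinnunen's \cite{Ki}, and it
follows from the first because $|\delta_h\cM f|\le\cM(\delta_hf)$.

\subsection{A nondegeneracy lemma}

\begin{lemma}\label{lem:nondeg}
Let $t>0$, $f\in L^2(\Omega)$, and let $0\le v\in H^1(\Omega)$ satisfy
$\Delta v\ge t\one_{\{v>0\}}-|f|$ in the sense of distributions. If $x_0$ is a Lebesgue
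point of $v$ and $C_d\,\cM f(x_0)\le t$, then $v(x_0)=0$.
\end{lemma}

\begin{proof}
We may assume $t=1$ and $x_0=0$. Set $\delta:=(2^{d+5}d)^{-1}$. We claim that, for every
$r>0$,
\begin{equation}\label{decay}
\fint_{B_r}v\le\delta r^2\quad\Longrightarrow\quad
\fint_{B_{r/4}}v\le\delta\Bigl(\frac r4\Bigr)^2 .
\end{equation}
Since $v$ is periodic, the premise holds for large $r$. The lemma then follows by
iteration.

To prove \eqref{decay}, we replace $v$ and $f$ by $r^{-2}v(r\,\cdot)$ and $f(r\,\cdot)$, so
that $r=1$. Let $p\in H_0^1(B_1)$ solve $-\Delta p=|f|$. Then $p\ge0$, and testing by
$(1-|x|^2)/(2d)$ gives
\begin{equation}\label{p}
\fint_{B_1}p\le\frac1{2d}\fint_{B_1}|f|\le\frac1{2d\,C_d}.
\end{equation}
The function $w:=v-p$ satisfies $w\le v$ and
$\Delta w\ge\one_{\{v>0\}}\ge\one_{\{w>0\}}$ in $B_1$. In particular it is subharmonic, and
the mean value inequality on balls of radius $\frac12$ yields
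\[
w\le2^d\fint_{B_1}v\le\frac1{32d}\qquad\text{a.e. in }B_{1/2}.
\]
The barrier $q(x):=\frac1{2d}((|x|-\frac14)^+)^2$ is of class $C^{1,1}$, satisfies
$\Delta q\le1$, and equals $\frac1{32d}$ on $\partial B_{1/2}$. Hence
$(w-q)^+\in H^1_0(B_{1/2})$. Since $w>0$ wherever $w>q$,
\[
-\int_{B_{1/2}}|\nabla(w-q)^+|^2\ge\int_{B_{1/2}}(\one_{\{w>0\}}-\Delta q)(w-q)^+\ge0 .
\]
Thus $w\le q$ in $B_{1/2}$, and so $v\le p$ in $B_{1/4}$. By \eqref{p},
$\fint_{B_{1/4}}v\le4^d/(2d\,C_d)=\delta/16$.
\end{proof}

\subsection{The pointwise bound}
The hypotheses are invariant under a change of sign of $(u,\xi,f)$, with $\gamma$
reflected accordingly. It is therefore enough to prove that, for each rational $t>0$,
\[
\xi\le t\quad\text{a.e. in }A_t:=\{C_d\,\cM f\le t\}.
\]
We may assume that $A_t$ and $\{\xi>t\}$ have positive measure. Averages over large balls
converge to the mean, so $(\xi)_\Omega=(f)_\Omega\le t/C_d<t$. Thus $\{\xi\le t\}$ has
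positive measure as well.

Let $s$ be the essential supremum of $u$ on $\{\xi\le t\}$. By the monotonicity of
$\gamma$, the number $s$ is finite and, up to null sets,
\[
\xi>t\ \text{ on }\{u>s\},\qquad\xi\le t\ \text{ on }\{u<s\}.
\]
By Kato's inequality, $v:=(u-s)^+$ satisfies
\[
\Delta v\ge\one_{\{u>s\}}(\xi-f)\ge t\one_{\{v>0\}}-|f| .
\]
Lemma \ref{lem:nondeg} gives $u\le s$ a.e. in $A_t$. Where $u<s$ we have $\xi\le t$. Almost
everywhere in $A_t\cap\{u=s\}$ we have $\Delta u=0$, and hence $\xi=f\le\cM f\le t$. This
proves \eqref{pointwise}.

\subsection{The Besov estimate}
After subtracting $(f)_\Omega$ from $f$, $\xi$ and $\gamma$, we may assume
$(f)_\Omega=0$. By \eqref{pointwise} and \eqref{HL},
\[
\|D^2u\|=\|\Delta u\|\le\|\xi\|+\|f\|\le C\|f\| .
\]
Fix $h\in\R^d$. We have $\Delta\delta_hu=\delta_h\xi-\delta_hf$. On $\{\delta_hu\ne0\}$,
monotonicity gives $\operatorname{sgn}(\delta_hu)\,\delta_h\xi=|\delta_h\xi|$. On
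$\{\delta_hu=0\}$ we have $\delta_h\xi=\delta_hf$ a.e. Therefore Kato's inequality yields
\begin{equation}\label{kato}
|\delta_h\xi|\le|\delta_hf|+\Delta|\delta_hu| .
\end{equation}
We test \eqref{kato} by $\varphi:=C_d\bigl(\cM f+\cM f(\cdot+h)\bigr)$. This function
belongs to $H^1(\Omega)$ by \eqref{HL}, and $\varphi\ge|\delta_h\xi|$ by
\eqref{pointwise}. Hence
\begin{align*}
\|\delta_h\xi\|^2\le\int_\Omega|\delta_h\xi|\,\varphi
&\le\|\delta_hf\|\,\|\varphi\|+\|\nabla\delta_hu\|\,\|\nabla\varphi\|\\
&\le C|h|\bigl(\|\nabla f\|\,\|f\|+\|D^2u\|\,\|\nabla f\|\bigr)
\le C|h|\,\|f\|\,\|\nabla f\| .
\end{align*}
Moreover $\|\delta_hf\|^2\le2|h|\,\|f\|\,\|\nabla f\|$ and $\Delta u=\xi-f$. This proves
\eqref{besov}.

Finally, let $(u,\mu,\xi)$ solve \eqref{L}. We apply \eqref{besov} with
$f=\mu(t)-\Pi(u(t))$. By the Poincar\'e inequality,
\begin{equation}\label{reg}
[\Delta u(t)]\le C\|\nabla(\mu(t)-\Pi(u(t)))\|\qquad\text{for a.e. }t\in(0,T),
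\end{equation}
which gives the last assertion. \qed

\section{Proof of Theorem \ref{th2}}\label{proof2}

Set $\bar u:=u_\ep-u$, $\bar\mu:=\mu_\ep-\mu$, $\bar\xi:=\xi_\ep-\xi$,
$\bar\Pi:=\Pi(u_\ep)-\Pi(u)$ and
\[
R_\ep:=-\Delta u-\bB_\ep u .
\]
Then $\bar\mu=\bB_\ep\bar u+\bar\xi+\bar\Pi-R_\ep$. We test the difference of the two
evolution equations by $\cN\psi$, where $\psi\in H^1(\Omega)$ has null mean. This gives
\begin{equation}\label{erroreq}
\langle\partial_t\bar u,\cN\psi\rangle+\langle\bB_\ep\bar u,\psi\rangle+(\bar\xi,\psi)
=(R_\ep,\psi)-(\bar\Pi,\psi)+(\beta\bar u,\nabla\cN\psi).
\end{equation}
We choose $\psi=\bar u(t)$ and estimate the first term on the right by Lemma
\ref{lem:cons} and \eqref{reg}. Almost everywhere in $(0,T)$,
\begin{equation}\label{energy}
\begin{split}
\frac12\frac{\mathrm d}{\mathrm dt}\|\bar u\|_*^2+2E_\ep(\bar u)+(\bar\xi,\bar u)
&\le C\omega_\ep\|\nabla(\mu-\Pi(u))\|\,E_\ep(\bar u)^{1/2}\\
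&\quad+(C_\Pi+1)\|\bar u\|^2+\frac14\|\beta\|_{L^\infty(\Omega)}^2\|\bar u\|_*^2 .
\end{split}
\end{equation}
By monotonicity, $\bar\xi\,\bar u\ge0$ a.e. Young's inequality and \eqref{interp} then give
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|\bar u\|_*^2+E_\ep(\bar u)
\le C\omega_\ep^2\|\nabla(\mu-\Pi(u))\|^2
+C\bigl(1+\|\beta\|^2_{L^\infty(\Omega)}\bigr)\|\bar u\|_*^2 .
\]
The bound on $X_\ep$ follows from \textbf{H4} and the Gronwall lemma. By \eqref{interp},
\begin{equation}\label{L2}
\|\bar u\|_{L^2(0,T;L^2(\Omega))}\le CX_\ep ,
\end{equation}
and \eqref{rate} is proved. \qed

\begin{remark}\label{rem:mass}
Suppose that $a:=(u_{0,\ep}-u_0)_\Omega\ne0$. We then test by $\cN(\bar u-a)$ and use
\[
(\bar\mu,\bar u-a)=(\bar\mu,\bar u)-a|\Omega|(\bar\mu)_\Omega,\qquad
\|\bar u\|^2=\|\bar u-a\|^2+|\Omega|a^2 .
\]
The same computation gives \eqref{rate} for $\bar u-a$, with the additional term
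\[
C\bigl(|a|+|a|^{1/2}\|(\bar\mu)_\Omega\|_{L^1(0,T)}^{1/2}\bigr)
\]
on the right-hand side. Under the hypotheses of \cite[Theorem 2.2]{DRST}, the potentials
$\mu_\ep$ converge weakly in $L^2(0,T;H^1(\Omega))$, so this term is $O(|a|^{1/2})$.
\end{remark}

\section{Proof of Theorems \ref{th3}--\ref{th4}}\label{proof3}

\subsection{Two preliminary observations}
The first observation bounds the residual $R_\ep$ in terms of the error. It uses the term
$(\bar\xi,\bar u)$, which was discarded in Section \ref{proof2}.

\begin{lemma}\label{lem:test}
In the setting of Theorem \ref{th2}, let $I\subset(0,T)$ be an interval and let
$\psi\in H^1(\Omega)$ have null mean. Then
\[
\int_I(R_\ep,\psi)\xd t\le CX_\ep\bigl(\|\nabla\psi\|+\Theta\omega_\ep+X_\ep\bigr)
+\int_I\int_{\{|\bar u|<|\psi|\}}|\bar\xi|\,|\psi|\xd x\xd t ,
\]
with $C$ depending on the same quantities as in Theorem \ref{th2}.
\end{lemma}

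\begin{proof}
Integrating \eqref{energy} over $(0,T)$ and using \eqref{L2}, we obtain
\begin{equation}\label{mono}
\int_0^T(\bar\xi,\bar u)\xd t\le CX_\ep(\Theta\omega_\ep+X_\ep).
\end{equation}
Next we integrate \eqref{erroreq} over $I$. The time derivative contributes at most
$2X_\ep\|\psi\|_*$. By \eqref{sym1},
$|\langle\bB_\ep\bar u,\psi\rangle|\le(2E_\ep(\bar u))^{1/2}\|\nabla\psi\|$. The terms
containing $\bar\Pi$ and $\beta$ contribute at most $CX_\ep\|\psi\|$, by \eqref{L2} and
\textbf{H4}. By the Poincar\'e inequality,
\[
\int_I(R_\ep,\psi)\xd t\le CX_\ep\|\nabla\psi\|+\int_I(\bar\xi,\psi)\xd t .
\]
On $\{|\bar u|\ge|\psi|\}$ we have $\bar\xi\psi\le|\bar\xi||\bar u|=\bar\xi\bar u$, and we
conclude by \eqref{mono}.
\end{proof}

The second observation concerns functions $u\in W^{2,\infty}(\Omega)$ depending only on
$x_1$, which we write as $x$ from now on. Since
\[
u(x+a)+u(x-a)-2u(x)=\int_\R(|a|-|y|)^+u''(x-y)\xd y ,
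\]
the residual of such a function is
\begin{equation}\label{1d}
R_\ep=g-G_\ep*g,\qquad g:=-u'',\qquad
G_\ep(y):=\frac12\int_QK_\ep(z)(|z_1|-|y|)^+\xd z ,
\end{equation}
where the convolution is taken on $\R$. The kernel $G_\ep$ is even and nonnegative. Set
$\sigma_\ep:=\int r^2\nu_\ep(\mathrm dr)=\int_0^\infty H_\ep$. Then
\begin{equation}\label{moments}
\int_\R y^2G_\ep(y)\xd y=\frac1{12}\int_QK_\ep(z)z_1^4\xd z\le C\sigma_\ep,\qquad
\sigma_\ep\le(\max\operatorname{supp}\rho_\ep)^{1/2}\,\omega_\ep ,
\end{equation}
the last bound being the Cauchy-Schwarz inequality. In particular,
$\sigma_\ep\le C\omega_\ep$.

\subsection{The double-obstacle potential}
We omit the index $\ep$ from $K,G,R,H,b,\nu,\sigma,\omega,\ell$. If $|\psi|\le1-|u|$, the
last term in Lemma \ref{lem:test} vanishes. Indeed, $|\bar u|<|\psi|$ then forces $|u|<1$
and $|u_\ep|<1$, so that $\xi=\xi_\ep=0$.

\emph{Step 1: the solution $u^2$.} Here $R=\frac12(4-b(2e_1))\cos2x$. On bounded sets,
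$s^2/2-1+\cos s\ge cs^4$. Hence \eqref{sym0} and \eqref{sym1} give
\begin{equation}\label{b2}
c\sigma\le4-b(2e_1)\le16\sigma .
\end{equation}
We apply Lemma \ref{lem:test} with $I=(0,T)$ and $\psi=c_1\sigma\cos2x$, where $c_1=c_1(d)$
is so small that $|\psi|\le\frac12$. Since $\|\nabla\psi\|\le C\omega$,
\begin{equation}\label{low2}
\sigma^2\le CX_\ep^2(\omega+X_\ep^2).
\end{equation}
Here and until the end of this subsection, the superscript in $X_\ep^1$ and $X_\ep^2$ is
the index of Theorem \ref{th3}, not a power.

\emph{Step 2: the residual of $u^1$.} Let $g=-U''$ and $g_0(x):=4\cos2x$. The function
$g_0-g$ is bounded, vanishes on $(0,\frac\pi2)$, and equals $g_0$ on $(-\frac\pi2,0)$.
Therefore, for $x\in(0,1)$ and a.e. $y\in\R$,
\[
|(g_0-g)(x-y)-4\,\one_{\{y>x\}}|\le Cy^2 .
\]
This is trivial for $|y|\ge\frac12$. For $|y|<\frac12$, the left-hand side vanishes if
$y<x$, and it is at most $8(x-y)^2\le8y^2$ if $y>x$.

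On $(0,1)$ we have $g=g_0$, so \eqref{1d} gives
$R=(4-b(2e_1))\cos2x+G*(g_0-g)$. By \eqref{moments} and \eqref{b2},
\begin{equation}\label{Rh}
|R(x)-4h(x)|\le C\sigma\quad\text{for }x\in(0,1),\qquad h(x):=\int_x^\infty G(y)\xd y .
\end{equation}
For $x\ge0$ let
\[
P(x):=\int_x^\infty h(y)\xd y=\frac1{12}\int_QK(z)\bigl((|z_1|-x)^+\bigr)^3\xd z .
\]
Then $\int_0^\infty xh(x)\xd x=\int_0^\infty P\le C\sigma$. Restricting the integral
defining $P$ to the region where $4x<|z|<\pi$ and $|z_1|\ge|z|/2$, we find
\begin{equation}\label{P}
P(x)\ge c\int_{(4x,\pi)}r\,\nu(\mathrm dr)\ge c\,(H(4x)-\sigma).
\end{equation}

\emph{Step 3: the test function.} For $x\ge0$ define
\[
\Phi(x):=\int_0^xH(4s)\one_{\{s>\ell/32\}}\xd s,\qquad\varphi(x):=(1-x)^+\Phi(x).
\]
Then $0\le\Phi\le\sigma/4$ and $\|\varphi'\|_{L^2(0,1)}\le C\omega$. Moreover
$\Phi(x)\le\omega\sqrt x$, and $\Phi(x)=0$ unless $\omega=\ell^{3/2}\le(32x)^{3/2}$. Hence
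\begin{equation}\label{quad}
0\le\varphi(x)\le Cx^2\le C(1-|U(x)|)\qquad\text{for }x\in(0,1).
\end{equation}
Since $\ell H(\ell)^2\le\omega^2=\ell^3$, we have $H(0)\le\ell+H(\ell)\le2\ell$. Therefore
$\int_0^{\ell/8}H^2\le\omega^2/2$. Using $(1-x)^+\ge1-x$, an integration by parts, and
\eqref{P}, we obtain
\begin{align*}
\int_0^1h\varphi\ge\int_0^\infty h\Phi-\frac\sigma4\int_0^\infty xh(x)\xd x
&\ge\int_{\ell/32}^\infty P(s)H(4s)\xd s-C\sigma^2\\
&\ge c\int_{\ell/8}^\infty H^2-C\sigma^2\ge c\,\omega^2-C\sigma^2 .
\end{align*}
By \eqref{Rh}, $\int_0^1R\varphi\ge c\,\omega^2-C\sigma^2$ as well.

\emph{Step 4: conclusion.} Let $\psi$ equal $c_2\varphi(x)$ on $(0,1)$, equal
$-c_2\varphi(x-\pi)$ on $(\pi,\pi+1)$, and vanish in the rest of the period. It has null
mean, and $\|\nabla\psi\|\le C\omega$. By \eqref{quad}, $|\psi|\le1-|U|$ if $c_2$ is small.
Since $R(x+\pi)=-R(x)$, Lemma \ref{lem:test} gives
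\begin{equation}\label{low1}
\omega^2\le C\sigma^2+CX^1_\ep(\omega+X^1_\ep).
\end{equation}
Let $Y:=\max\{X_\ep^1,X_\ep^2\}$. By \eqref{low2} and \eqref{low1},
$\omega^2\le CY(\omega+Y)$, and hence $Y\ge c\,\omega$. If the supports of $\rho_\ep$ shrink
to $\{0\}$, then $\sigma=o(\omega)$ by \eqref{moments}, and \eqref{low1} alone suffices.
This proves Theorem \ref{th3}. \qed

\subsection{The logarithmic potential}
Here $\gamma(s)=\alpha\log\frac{1+s}{1-s}$ with $\alpha:=\theta/2$, and
$\Pi(s)=-\theta_cs$. We construct a solution that approaches the pure phase $1$ as
$t\nearrow T$.

\emph{Step 1: the profile.} Let $W$ solve
\[
W''=\alpha\log W,\qquad W(0)=\mathrm e,\qquad W'(0)=0 ,
\]
and set $\Lambda:=\log W$. The function $W$ is global, smooth, even and convex, with
$W(y)\ge\mathrm e+\alpha y^2/2$. Its first integral is $(W')^2=2\alpha W(\Lambda-1)$.
Consequently,
\[
\Lambda''=-\frac{\alpha(\Lambda-2)}W,\qquad
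(\sqrt W)'=\sqrt{\alpha(\Lambda-1)/2}\quad\text{for }y\ge0 .
\]
Since $\Lambda$ increases on $(0,\infty)$, the second identity gives $W\le Cy^2\Lambda$ for
$y\ge1$. It follows that
\begin{equation}\label{W}
\Lambda(y)\le C\log(2+|y|)\ \text{ for all }y,\qquad
\Lambda''(y)\le-\frac c{y^2}\ \text{ for large }y .
\end{equation}

For a large real parameter $n$, set $v_n(x):=\mathrm e^{-2n}W(\mathrm e^nx)$. Then
\begin{equation}\label{vn}
v_n''=\alpha\Lambda(\mathrm e^nx)=\alpha\log v_n+2\alpha n,\qquad
v_n\ge\mathrm e^{-2n}+\frac\alpha2x^2 .
\end{equation}
Integrating the first bound in \eqref{W} and using $\partial_nv_n=xv_n'-2v_n$, we find
\begin{equation}\label{vnb}
|v_n''|\le Cn,\qquad|v_n'|\le Cn^{-1},\qquad v_n+|\partial_nv_n|\le Cn^{-3}
\qquad\text{for }|x|\le2n^{-2}.
\end{equation}
Moreover, $|v_n'''|=\alpha|v_n'|/v_n\le Cn^3$ for $n^{-2}\le|x|\le2n^{-2}$.

\emph{Step 2: the solution.} Fix $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and
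$\chi=1$ on $[-1,1]$. Fix $0\le\zeta\in C_c^\infty(2,3)$ with $\int\zeta=1$, and let
$p(x):=(1-\cos x)/8$. On $[-\pi,\pi]$ define
\[
w_n:=p+\chi(n^2x)(v_n-p)+q_n\zeta,\qquad q_n:=-\int\chi(n^2x)(v_n-p)\xd x ,
\]
and extend $w_n$ periodically. It is smooth, and its mean does not depend on $n$. By
\eqref{vnb}, $|q_n|+|\partial_nq_n|\le Cn^{-5}$. Hence, for $n\ge n_0$ large,
\begin{equation}\label{wn}
c(x^2+\mathrm e^{-2n})\le w_n\le\tfrac12,\qquad|w_n'|\le C,\qquad|w_n''|\le Cn,\qquad
\int_{-\pi}^\pi|\partial_nw_n|\le Cn^{-5}.
\end{equation}
For $n^{-2}\le|x|\le\pi$, the Leibniz rule and Step 1 also give
\begin{equation}\label{wn2}
|w_n'''|+|w_n'|/w_n\le Cn^3 .
\end{equation}

We now let the parameter depend on time, and set
\[
n=n(t):=n_0(1-t/T)^{-1/7},\qquad u(t,x):=1-w_{n(t)}(x),\qquad\xi:=\gamma(u),
\]
\[
\mu:=-u_{xx}+\xi+\Pi(u)=(w_n''-\alpha\log w_n)+\alpha\log(2-w_n)-\theta_c(1-w_n).
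\]
By \eqref{vn}, the first bracket in $\mu$ is constant in $x$ for $|x|\le n^{-2}$. Together
with \eqref{wn} and \eqref{wn2}, this gives
\[
|\xi|+|\mu|\le Cn,\qquad|\mu_x|\le Cn^3 .
\]
The flux $j(t,x):=\int_{-\pi}^x\partial_tu(t,y)\xd y$ is periodic in $x$, because the mean
of $u$ is constant. Since $n'(t)\le Cn^8$, \eqref{wn} gives $|j|\le Cn^3$. Define
\[
\beta:=\frac{\mu_x-j}u\,e_1 .
\]
Then $\partial_tu-\Delta\mu+\operatorname{div}(\beta u)=0$. As $u\ge\frac12$ and
$n^3=n_0^3(1-t/T)^{-3/7}\in L^2(0,T)$, the velocity $\beta$ satisfies \textbf{H4}, and
$(u,\mu,\xi)$ is a solution of \eqref{L} in the sense of Definition \ref{def}. The datum
$u_0=1-w_{n_0}$ is smooth, with values in $[\frac12,1)$.

\emph{Step 3: the residual.} Let $L:=|\log\ep|$ and $I:=\{t:2L\le n(t)\le3L\}$. For small
$\ep$ we have $|I|=cL^{-7}$ and $4\ep\le(3L)^{-2}$. Thus, for $t\in I$ and
$x\in[\ep,4\ep]$, we have $u=1-v_n$ and $\mathrm e^nx\ge1/\ep$. By \eqref{vn} and
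\eqref{W}, the function $g=-u_{xx}$ satisfies
\[
g_{xx}=\alpha\mathrm e^{2n}\Lambda''(\mathrm e^nx)\le-c\,\ep^{-2}
\qquad\text{on }[\ep,4\ep].
\]
For kernels of range $\ep$, $G_\ep$ is an even probability density supported in
$[-\ep,\ep]$, and its second moment is a fixed positive multiple of $\ep^2$. Hence
\eqref{1d} and Taylor's formula give, for $t\in I$,
\begin{equation}\label{Rlog}
R_\ep\ge c\ \text{ on }[2\ep,3\ep],\qquad|R_\ep|\le C\ep^2\ \text{ on }[2,3].
\end{equation}
The second bound holds because $u=1-p-q_n\zeta$ near $[2,3]$.

\emph{Step 4: conclusion.} For $\eta\in(0,1)$, let
\[
\psi(x):=\eta\ep^2\bigl(\zeta(x/\ep)-\ep\zeta(x)\bigr),\qquad x\in[-\pi,\pi].
\]
This function has null mean, and $\|\nabla\psi\|\le C\ep^{3/2}$. By \eqref{Rlog},
$(R_\ep,\psi)\ge c\,\eta\ep^3$ for $t\in I$ and small $\ep$.

By \eqref{wn}, $|\psi|\le w_n/2$ if $\eta$ is small. Where $|\bar u|<|\psi|$, both $u$ and
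$u_\ep$ then lie in $[\frac14,1-w_n/2]$, and on this interval $\gamma'\le4\alpha/w_n$.
Using \eqref{wn} once more,
\[
\int_{\{|\bar u|<|\psi|\}}|\bar\xi|\,|\psi|\xd x
\le4\alpha\int_\Omega\frac{\psi^2}{w_n}\xd x\le C\eta^2\ep^3 .
\]
We fix $\eta$, independently of $\ep$, so small that this is at most half of the lower
bound $c\,\eta\ep^3$. Since $\omega_\ep=\omega_1\ep^{3/2}$, Lemma \ref{lem:test} yields
\[
c\,\ep^3L^{-7}\le CX_\ep\bigl(\ep^{3/2}+X_\ep\bigr).
\]
Hence $X_\ep\ge c\,\ep^{3/2}L^{-7}$, and Theorem \ref{th4} is proved. \qed

\end{document}
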